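\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Analysis of Contention Resolution\\ for Coded Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a coded radio network, a base station can make use of up to $\kappa$ simultaneous transmissions. Bender, Gilbert, Kuhn, Kuszmaul, and M\'edard showed that their Decodable Backoff Algorithm achieves throughput $1-o(1)$ in such a network. If at most $(1-5/\ln\kappa)w$ packets arrive in any $w$ consecutive slots, where $w\ge16\kappa^2$, then with high probability the backlog is at most $2w$ and the latency is $O(\sqrt\kappa\,w\ln^3w)$.

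We give a short, self-contained proof of this theorem. It derives both guarantees from one statement: with high probability, every packet in the system arrived within the last $w$ slots. The proof consists of a count of slots and one exponential moment. It also lowers the latency bound to $w$, which is optimal up to a factor of $1+o(1)$, and it allows the higher arrival rate $1-12/\sqrt\kappa$.
\end{abstract}

\section{Introduction}

In the \defn{contention-resolution} problem, packets arrive over time and must all be sent on one shared channel. On a classical channel, two simultaneous transmissions destroy each other. Modern receivers can do better: from $j$ slots of overlapping transmissions, they can recover $j$ packets~\cite{zigzag}. Bender, Gilbert, Kuhn, Kuszmaul, and M\'edard~\cite{BGKKM} captured this ability in the \defn{Coded Radio Network Model}, where a slot is useful as long as at most $\kappa$ packets broadcast in it.

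\paragraph{Throughput close to 1.}
Their main theorem says that a multiplicative-update protocol, the \defn{Decodable Backoff Algorithm}, can use almost the whole capacity of this channel, even under adversarial arrivals.

\begin{theorem}[Bender et al.~\cite{BGKKM}]\label{thm:main}
Let $w\ge16\kappa^2$, and assume that at most $(1-5/\ln\kappa)w$ packets arrive in any $w$ consecutive slots. Under the Decodable Backoff Algorithm, each of the following has probability at least $1-1/\poly(w)$:\\
(i) at a given time, the system holds at most $2w$ packets;\\
(ii) a given packet is delivered at most $O(\sqrt\kappa\,w\ln^3w)$ slots after it arrives.
\end{theorem}

The proof in~\cite{BGKKM} takes eleven lemmas and a corollary. For part (i), it tracks a four-term potential function through several ranges of contention, and handles unlikely ``error epochs'' separately. For part (ii), it adds a second argument, which shows that the system becomes sparse again and again and that a packet has some chance of delivery each time.

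\paragraph{Results.}
We prove a single statement about the same algorithm, which implies both parts.

\begin{theorem}\label{thm:age}
Let $\kappa\ge144$ and $w\ge16\kappa^2$, and assume that at most $(1-12/\sqrt\kappa)w$ packets arrive in any $w$ consecutive slots. Then for every slot $t$, with probability at least $1-e^{-\sqrt w}$, every packet present in slot $t$ arrived after slot $t-w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:age}]
The hypothesis of Theorem~\ref{thm:main} can hold only if $\kappa\ge e^5>144$. In this range $\sqrt\kappa/\ln\kappa\ge e^{5/2}/5>12/5$, so $12/\sqrt\kappa<5/\ln\kappa$ and Theorem~\ref{thm:age} applies. Fewer than $w$ packets arrive in $(t-w,t]$, which gives (i). Taking $t=a+w$ shows that all packets arriving in slot $a$ are delivered within $w$ slots, which gives (ii).
\end{proof}

The backlog and the latency are therefore both at most $w$. Neither bound can be improved by much, since the adversary may inject $\lfloor(1-12/\sqrt\kappa)w\rfloor$ packets at once and the channel delivers at most one packet per slot on average. As in~\cite{BGKKM}, the algorithm does not know $w$, and $t$ may be arbitrarily large.

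The proof counts wasted slots. The algorithm wastes time in two ways: in \emph{silent} epochs, which raise all joining probabilities, and in \emph{overfull} epochs, which lower them. A joining probability cannot exceed $1$, so a waiting packet sees at most three more silent epochs than overfull ones (Lemma~\ref{lem:silent}). Overfull epochs are rare because they consume contention. Each one wastes $\kappa$ slots and typically removes $\Omega(\kappa)$ contention, whereas a new packet brings only $1/\sqrt\kappa$ (Lemma~\ref{lem:crowded}). Finally, from a late packet we can trace back to a long interval in which the channel was kept busy by that interval's own arrivals (Lemma~\ref{lem:trace}). There are too few arrivals to fill such an interval.

\paragraph{Other related work.}
The closest work is~\cite{BGKKM}, and we know of no other proof of Theorem~\ref{thm:main}. The model, the algorithm, and Lemma~\ref{lem:epoch} come from that paper; we reprove the lemma. Its potential function, modeled on that of Chang, Jin, and Pettie~\cite{CJP}, already pays for silent epochs with the smallest joining probability and for overfull epochs with the contention. Lemmas~\ref{lem:silent} and~\ref{lem:crowded} rest on those two intuitions. The difference is that we follow individual packets from their arrival, and that we measure contention linearly and only among recent packets. These choices remove the contention ranges, the error epochs, and the separate latency argument.

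The remaining ingredients are also familiar. Awerbuch, Richa, and Scheideler~\cite{ARS} balance multiplicative increases against decreases in their analysis of a jamming-resistant protocol. Exponential moments were applied to random-access channels by Hajek~\cite{Hajek}. Looking back to the start of a busy period is standard in queueing theory~\cite{Loynes,Cruz}, and our chain of ever older packets resembles the delay sequences of packet routing~\cite{Upfal}. See~\cite{survey} for a survey of adversarial contention resolution.

\section{Coded Radio Network Model}

We recall the model of~\cite{BGKKM}. Time consists of slots $1,2,\dots$, and the system starts empty. A packet arrives at the start of some slot and is \defn{present} up to and including the slot in which it is delivered. An adversary chooses the arrivals. It may use the entire past, but it cannot see future coin flips.

The integer $\kappa$ is the \defn{decoding threshold}. A slot is \defn{silent} if no packet broadcasts in it, and \defn{good} if between $1$ and $\kappa$ packets do.

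\begin{definition}
A \defn{decoding window} is an interval that starts with a good slot later than the previous decoding event (if any), and that has at least as many good slots as there are distinct packets broadcasting in those good slots. As soon as a decoding window is complete, a \defn{decoding event} occurs and these packets are delivered.
\end{definition}

All present packets observe silent slots and decoding events.

\section{Decodable Backoff Algorithm}

Throughout, we assume $\kappa\ge144$ and write
\[
b=\kappa^{1/4}>3.4 .
\]

\paragraph{Admission control.}
A packet is \defn{inactive} when it arrives, and only listens. At the end of the first silent slot it hears, it becomes \defn{active}, with \defn{joining probability} $p_j=1/\sqrt\kappa=b^{-2}$. Inactive packets have $p_j=0$.

\paragraph{Epochs.}
Time is partitioned into \defn{epochs}. When an epoch begins, each packet $j$ independently \defn{joins} it with probability $p_j$. The packets that join broadcast in all of its slots, and the others in none. An epoch ends in one of three ways, and the packets that were already active update accordingly.
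\begin{enumerate}
\item A \defn{silent} epoch is a single silent slot. Each $p_j$ is multiplied by $b$.
\item A \defn{successful} epoch ends with a decoding event. The remaining $p_j$ do not change.
\item An \defn{overfull} epoch ends after $\kappa$ slots with no decoding event. Each $p_j$ is divided by $b$.
\end{enumerate}
An active packet's $p_j$ is an integer power of $b$, and no epoch is silent while some $p_j$ equals $1$. Hence $p_j\le1$ at all times.

\section{Throughput Analysis}

This section bounds the time that the algorithm wastes. We first check that successful epochs waste none.

\begin{lemma}\label{lem:epoch}
An epoch joined by $X$ packets is silent if $X=0$ and overfull if $X>\kappa$. Otherwise it is successful, lasts $X$ slots, and delivers those $X$ packets.
\end{lemma}

\begin{proof}
By induction, every good slot before this epoch belongs to an epoch that ended with a decoding event. So the next decoding window cannot start before this epoch. If $X=0$ or $X>\kappa$, the epoch has no good slot, and hence no decoding event. Otherwise each of its slots is good and carries the same $X$ packets, so the first decoding window consists of its first $X$ slots.
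\end{proof}

\subsection{Counting Silent Epochs}

\begin{lemma}\label{lem:silent}
Suppose a packet arrives in slot $a$ and is present throughout $[a,v)$. If $\sigma$ silent epochs and $\omega$ overfull epochs begin in $[a,v)$, then $\sigma\le\omega+3$.
\end{lemma}

\begin{proof}
Assume $\sigma\ge2$. The first silent epoch activates the packet with $p_j=b^{-2}$. When the last silent epoch begins, $p_j$ has been multiplied by $b$ exactly $\sigma-2$ times and divided by $b$ at most $\omega$ times. The packet does not join that epoch, so $1>p_j\ge b^{\sigma-4-\omega}$.
\end{proof}

\subsection{Counting Overfull Epochs}

\begin{definition}\label{def:counts}
Given an interval $W$ of slots, call a packet \defn{new} if it arrives in $W$. Call an epoch \defn{crowded} if more than $\kappa$ new packets join it. Let $A$ be the number of new packets, and let $S$ and $C$ be the numbers of silent and crowded epochs that begin in $W$.
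\end{definition}

Every crowded epoch is overfull. Because we look only at new packets, the next lemma needs no assumption about the state of the system when $W$ starts. It is the only probabilistic estimate we need.

\begin{lemma}\label{lem:crowded}
Fix an interval $W$ of $n$ slots in which at most $n$ packets can arrive. With probability at least $1-e^{-n/b^3}$,
\begin{equation}\label{eq:crowded}
\kappa C\;\le\;2\sqrt\kappa\,(S+C)+\frac{4n}{\sqrt\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
For an epoch that begins in $W$, let its \defn{contention} $c$ be the sum of $p_j$ over the new packets at its start. The first such epoch has $c=0$. A silent epoch raises $c$ by $(b-1)c$, plus $b^{-2}$ for each new packet it activates. A crowded epoch lowers $c$ by $(b-1)c/b$. No other epoch raises $c$. Since contention is never negative, summing over the epochs that begin in $W$ and dividing by $b-1$ gives
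\begin{equation}\label{eq:balance}
\sum_{\text{silent}}c\;-\sum_{\text{crowded}}\frac cb\;\ge\;-\frac{n}{b^2(b-1)}.
\end{equation}

Now condition on everything that precedes the coin flips of one epoch, and let $X$ be the number of new packets that join it. For $z\ge0$ we have $\E[z^X]=\prod_j(1+(z-1)p_j)\le e^{(z-1)c}$. Taking $z=0$, and then $z=1+1/b$ with Markov's inequality, we get
\[
\Pr[\text{silent}]\le e^{-c},\qquad
\Pr[\text{crowded}]\le(1+1/b)^{-\kappa}e^{c/b}.
\]
Give each slot of $W$ the weight
\[
\begin{cases}
e^{c}/\kappa&\text{if a silent epoch begins there,}\\
(1+1/b)^{\kappa}e^{-c/b}/\kappa&\text{if a crowded epoch begins there,}\\
1&\text{otherwise,}
\end{cases}
\]
and let $Z$ be the product of the $n$ weights. Given the past, each weight has expectation at most $1+2/\kappa$. Hence $\E[Z]\le e^{2n/\kappa}$, and by Markov's inequality,
\[
\ln Z\le\frac{2n}{b^4}+\frac n{b^3}
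\]
with probability at least $1-e^{-n/b^3}$. On the other hand, the contention terms in $\ln Z$ are exactly the left side of~\eqref{eq:balance}. Since $\ln(1+1/b)\ge1/(b+1)$, we always have
\[
\ln Z\ge\frac{\kappa C}{b+1}-(S+C)\ln\kappa-\frac n{b^2(b-1)}.
\]
Together, the two bounds give
\[
\kappa C\le(b+1)(\ln\kappa)(S+C)+\frac n{b^2}\left(\frac{b+1}{b-1}+\frac{2(b+1)}{b^2}+\frac{b+1}{b}\right).
\]
As $b>3.4$, the sum in the large parentheses is less than $1.84+0.77+1.3<4$. Also $(b+1)\ln\kappa\le1.3b\cdot4b/e<2b^2$, because $\ln b\le b/e$. This proves~\eqref{eq:crowded}.
\end{proof}

\section{Latency Analysis}

We now prove Theorem~\ref{thm:age}. Fix the slot $t$, and call a packet \defn{late} if it is present in slot $t$ and arrived in slot $t-w$ or earlier. For each slot $s\le t-w$, let
\[
W_s=[s,s+n),\qquad\text{where } n=w\left\lfloor\frac{t-s}{w}\right\rfloor\ge16\kappa^2 .
\]

\subsection{Tracing Back from a Late Packet}

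The following lemma holds in every execution.

\begin{lemma}\label{lem:trace}
If there is a late packet, then for some $s\le t-w$, the counts of Definition~\ref{def:counts} for $W_s$ satisfy
\begin{equation}\label{eq:trace}
S\le C+\frac n\kappa
\qquad\text{and}\qquad
n\le A+S+\kappa C+\frac n\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0=t$, and let $t_{i+1}$ be the arrival slot of the oldest packet present in slot $t_i$. Then $t_0\ge t_1\ge\cdots\ge1$ and $t_1\le t-w$. Let $m$ be the first index with $t_m-t_{m+1}\le6\kappa$, and take $s=t_{m+1}$. Since $w>6\kappa$, we have $m\ge1$ and $s\le t-w$.

Every packet that arrived before slot $s$ is gone by slot $t_m$. So an epoch that begins in $W_s$ at or after $t_m$ is joined only by new packets. In particular, if it is overfull, then it is crowded.

For the first inequality, note that $[s,t_m)$ has at most $6\kappa$ slots. The rest of $W_s$ is covered by the disjoint intervals $[t_{i+1},t_i)$ with $0\le i<m$. Each is longer than $6\kappa$, so at most $n/(6\kappa)+1$ of them meet $W_s$. Each starts with the arrival of a packet that is present throughout it, so Lemma~\ref{lem:silent} applies to its intersection with $W_s$. Summing, and using $6\kappa+3\le8\kappa\le n/(2\kappa)$,
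\[
S\le6\kappa+C+3\Big(\frac n{6\kappa}+1\Big)\le C+\frac n\kappa .
\]

For the second inequality, recall that an epoch has at most $\kappa$ slots. So every slot of $W_s$ after the first $7\kappa$ lies in an epoch that begins in $W_s$ at or after $t_m$. Among these epochs, the successful ones occupy at most $A$ slots by Lemma~\ref{lem:epoch}, the silent ones at most $S$, and the overfull ones at most $\kappa C$. Finally, $7\kappa\le n/\kappa$.
\end{proof}

\subsection{Bounding the Probability of a Late Packet}

\begin{proof}[Proof of Theorem~\ref{thm:age}]
The length $n$ of each $W_s$ is a multiple of $w$, so $A\le(1-12/\sqrt\kappa)n$. We claim that no $W_s$ satisfies both~\eqref{eq:crowded} and~\eqref{eq:trace}. If one did, substituting $S\le C+n/\kappa$ into~\eqref{eq:crowded} and using $\sqrt\kappa\ge12$ would give
\[
\kappa C\le4\sqrt\kappa\,C+\frac{6n}{\sqrt\kappa}\le\frac{\kappa C}3+\frac{6n}{\sqrt\kappa},
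\]
so $\kappa C\le9n/\sqrt\kappa$. Then~\eqref{eq:trace} would give the contradiction
\[
\frac{12n}{\sqrt\kappa}\le n-A\le(\kappa+1)C+\frac{2n}\kappa
\le\Big(9+\frac9\kappa+\frac2{\sqrt\kappa}\Big)\frac n{\sqrt\kappa}<\frac{10n}{\sqrt\kappa}.
\]

By Lemma~\ref{lem:trace}, a late packet therefore implies that~\eqref{eq:crowded} fails for one of the fixed intervals $W_s$. For each $k\ge1$, at most $w$ of these intervals have length $kw$. Moreover, $w/b^3\ge4\sqrt w$, because $\sqrt w\ge4\kappa\ge4b^3$. By Lemma~\ref{lem:crowded} and a union bound, the probability that there is a late packet is at most
\[
\sum_{k\ge1}w\,e^{-kw/b^3}\;\le\;2w\,e^{-4\sqrt w}\;\le\;e^{-\sqrt w}.\qedhere
\]
\end{proof}

\end{document}
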